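\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\Ball}{\operatorname{Ball}}

\begin{document}

\title[A short proof of free independence in ultraproducts]{A short proof of free independence in \\ ultraproduct von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the free independence theorem of Houdayer--Isono \cite{HI14}, which extends Popa's theorem for ${\rm II_1}$ factors \cite{Po95} to states with large centralizer. We measure how far a unitary is from being free by a weighted sum of squared moments, and we show by computing one second derivative that the infimum of this sum is zero. The argument rests on the existence of a vector of minimal norm in a closed convex set. It needs no incremental patching, local quantization or modular theory, and it applies equally to ultraproducts of non-constant sequences.
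\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Popa discovered in \cite{Po95} that any two separable subalgebras of an ultraproduct of ${\rm II_1}$ factors can be put in free position by a unitary conjugation. He later obtained a version with amalgamation \cite{Po13}, and Houdayer--Isono \cite{HI14} extended the theorem from traces to states with large centralizer. These results are now basic tools. For instance, they underlie the characterization of selfless W$^*$-probability spaces in \cite{HM25} and the examples of selfless W$^*$-bundles in \cite{JRW26}. All the proofs that we know of use Popa's incremental patching method, in which the unitary is assembled from small partial isometries supplied by the local quantization principle \cite{Po92}.

The purpose of this paper is to give an elementary proof of the main theorem of \cite{HI14}. The notation is recalled in Section \ref{preliminaries}.

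\begin{letterthm}[{\cite[Theorem A]{HI14}}]\label{thmA}
Let $M$ be a factor that is not of type ${\rm I}$, $\varphi$ a faithful normal state on $M$ and $Q \subset M^\varphi$ a von Neumann subalgebra with $Q' \cap M = \C 1$. Let $\omega$ be a non-principal ultrafilter on $\N$ and let $P_1, P_2 \subset M^\omega$ be von Neumann subalgebras with separable predual.

Then for some $v \in \mathcal U(Q^\omega)$, the algebras $P_1$ and $vP_2v^*$ are $\ast$-free with respect to $\varphi^\omega$.
\end{letterthm}

In \cite{HI14}, $P_1$ and $P_2$ are also assumed to be invariant under the modular group of $\varphi^\omega$. This can be arranged by enlarging them, and it plays no role here. Our proof has two steps.

The {\bf first step} (Section \ref{incremental}) takes place in $M$. Given finitely many reduced words $w$ in a unitary variable and centered elements of $M$, we look for $u \in \mathcal U(Q)$ that makes all the moments $\varphi(w(u))$ small. Averaging over $\mathcal U(Q)$ yields a random self-adjoint $h \in Q$ that is weakly small and for which the mean of $hbh$ is close to $\frac12\varphi(b)1$, for $b$ in a prescribed finite set. We replace $u$ by $e^{\ri t h}u$. To second order in $t$, each moment then decays on average, up to an error controlled by the moments of {\em shorter} words. If the weights $\lambda_w > 0$ decrease fast enough, the mean second derivative of
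$$F(u) = \sum_w \lambda_w \, |\varphi(w(u))|^2$$
is therefore at most $-\frac14F(u)$ in the limit. By Taylor's formula, this forces $\inf F = 0$.

The {\bf second step} (Section \ref{proofs}) is to apply the first step once in each coordinate of the ultraproduct.

By comparison, the proof in \cite{HI14} uses local quantization, estimates on the spectral subspaces of the modular groups of $M$ and $M^\omega$, two maximality arguments and two diagonal arguments. We keep only one diagonal argument. The last stage of that proof also needs the inclusion $M \subset M^\omega$ (see \cite[Remark 3.6(2)]{HI14}). Ours does not, so the following version comes at no extra cost.

\begin{letterthm}\label{thmB}
For each $n \in \N$, let $(M_n, \varphi_n, Q_n)$ satisfy the assumptions made on $(M, \varphi, Q)$ in Theorem \ref{thmA}. Let $P \subset (M_n, \varphi_n)^\omega$ be a von Neumann subalgebra with separable predual. Then there are $v_n \in \mathcal U(Q_n)$ such that $v = (v_n)^\omega$ is a Haar unitary and $P$ and $\{v\}''$ are $\ast$-free with respect to the ultraproduct state.
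\end{letterthm}

Let us indicate where the ideas come from. The perturbation $u \mapsto e^{\ri t h}u$ imitates one step of Biane's free unitary Brownian motion \cite{Bi97}, and moving algebras towards free position along this motion is Voiculescu's liberation process \cite{Vo99}. Formula \eqref{generator} below is the familiar moment equation for that process. A free Brownian motion presupposes the freeness that we want to prove. Our observation is that its moment equation involves only two copies of the increment at a time, so that ordinary averaging is enough to reproduce it. The minimal norm argument that provides the averaging is standard (see e.g.\ the proof of \cite[Theorem 2.1]{Po13}).

Two lines of recent work are close in spirit. In \cite{SG26}, Gaussian randomization and Wick's formula turn quantitative mixing estimates for unitary averages into asymptotic freeness. We need no rate of mixing, and no sums over pair partitions occur. In \cite{HIo23, PS26, Da26}, small unitary perturbations are used to make mixed moments vanish exactly. Those are first order arguments which start from almost independent elements, such as the ones given by Popa's theorem, whereas our second order argument starts from an arbitrary unitary. No result from these papers is used below.

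\section{Preliminaries}\label{preliminaries}

\subsection*{States and centralizers}

Let $\varphi$ be a faithful normal state on a von Neumann algebra $M$. We write $\Ball(M)$ for the closed unit ball in the operator norm, $\mathcal U(M)$ for the unitary group and $M \ominus \C1$ for $\ker \varphi$. Two von Neumann subalgebras $A, B \subset M$ are $\ast$-{\em free} if $\varphi$ vanishes on every nonempty product whose factors lie alternately in $A \ominus \C1$ and $B \ominus \C1$. A {\em Haar unitary} is a unitary $v$ with $\varphi(v^k) = 0$ for all integers $k \neq 0$.

We view $M$ inside its completion $\rL^2(M, \varphi)$ for the norm $\|x\|_\varphi = \varphi(x^*x)^{1/2}$. On $\Ball(M)$, the norm topology and the weak topology of $\rL^2(M, \varphi)$ are the $\sigma$-strong and the $\sigma$-weak topology, respectively. In particular, $\Ball(M)$ is weakly compact, hence closed, in $\rL^2(M, \varphi)$.

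The {\em centralizer} of $\varphi$ is $M^\varphi = \{a \in M : \varphi(ax) = \varphi(xa) \text{ for all } x \in M\}$. Directly from the definition,
\begin{equation}\label{isometry}
\|uxv\|_\varphi = \|x\|_\varphi \quad \text{for all } x \in M \text{ and } u, v \in \mathcal U(M^\varphi).
\end{equation}

Let $(M, \varphi, Q)$ be as in Theorem \ref{thmA}. Then $Q$ has trivial center and $\varphi|_Q$ is a trace. If $Q$ were a matrix algebra, then $M \cong Q \otimes (Q' \cap M) = Q$ would be of type ${\rm I}$. So $Q$ is a ${\rm II_1}$ factor and contains a Haar unitary $r$. The powers of $r$ are orthonormal in $\rL^2(M, \varphi)$, and therefore
\begin{equation}\label{null}
r^k \to 0 \quad \sigma\text{-weakly as } |k| \to \infty.
\end{equation}

\subsection*{Ultraproducts}

Fix a non-principal ultrafilter $\omega$ on $\N = \{1, 2, \dots\}$ and von Neumann algebras $M_n$ with faithful normal states $\varphi_n$. Let $\mathcal I_\omega$ be the set of bounded sequences $(x_n)_n$ with $x_n \in M_n$ and $\lim_{n \to \omega}(\|x_n\|_{\varphi_n} + \|x_n^*\|_{\varphi_n}) = 0$. Let $\mathcal M^\omega$ be the set of bounded sequences that multiply $\mathcal I_\omega$ into itself on both sides. By \cite{Oc85} and \cite[Section 3]{AH12}, the quotient $(M_n, \varphi_n)^\omega = \mathcal M^\omega/\mathcal I_\omega$ is a von Neumann algebra with faithful normal state
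$$\varphi^\omega((x_n)^\omega) = \lim_{n \to \omega}\varphi_n(x_n),$$
where $(x_n)^\omega$ is the class of $(x_n)_n$. For the constant sequence $(M, \varphi)$, this algebra is denoted by $M^\omega$.

By \eqref{isometry}, every sequence of unitaries $v_n \in M_n^{\varphi_n}$ belongs to $\mathcal M^\omega$. Its class is a unitary in the centralizer of $\varphi^\omega$. In the constant case, this class lies in $\mathcal U(Q^\omega)$ when all the $v_n$ lie in $Q \subset M^\varphi$.

\section{A second derivative argument for approximate freeness}\label{incremental}

Throughout this section, $(M, \varphi, Q)$ is as in Theorem \ref{thmA}. All random variables take finitely many values, so their mean $\E$ is just a finite convex combination.

\begin{nota}
Let $X$ be a subset of a von Neumann algebra and let $U, U^*$ be two formal symbols. A {\em reduced word over} $X$ is a nonempty finite string $w$ of letters from $X \sqcup \{U, U^*\}$ in which no two letters from $X$ are adjacent and neither $UU^*$ nor $U^*U$ occurs. Its {\em length} $|w|$ is the total number of letters. For a unitary $u$, we denote by $w(u)$ the product obtained by substituting $u$ for $U$ and $u^*$ for $U^*$. Note that any nonempty block of consecutive letters of a reduced word is again a reduced word.
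\end{nota}

Lemma \ref{directions} provides the directions in which we will perturb. It is the only place where we use that $Q' \cap M = \C1$ and that $M$ is not of type ${\rm I}$.

\begin{lem}\label{directions}
For every finite set $Y \subset M$, there is a sequence $(h_p)_p$ of random self-adjoint elements of $\Ball(Q)$ such that for all $a, b, c \in Y$,
$$\lim_{p \to \infty} \E\,|\varphi(a h_p c)|^2 = 0 \quad \text{and} \quad \lim_{p \to \infty} \E\,\varphi(a h_p b h_p c) = \tfrac12\,\varphi(b)\,\varphi(ac).$$
\end{lem}

\begin{proof}
Let $K$ be the closed convex hull in $\rL^2(M, \varphi)^{\oplus Y}$ of the tuples $(gbg^* - \varphi(b)1)_{b \in Y}$ with $g \in \mathcal U(Q)$. Since $\Ball(M)$ is closed in $\rL^2(M, \varphi)$, the elements of $K$ have all their entries in $M \ominus \C1$. By \eqref{isometry}, $\mathcal U(Q)$ acts on $K$ by conjugation and preserves the norm, so it fixes the unique element of minimal norm. The entries of this element lie in $Q' \cap (M \ominus \C1) = \{0\}$. Thus $0 \in K$.

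Fix $p \geq 1$. Since $0 \in K$, there is a random unitary $g \in \mathcal U(Q)$ such that
$$\|\E(gbg^*) - \varphi(b)1\|_\varphi < 1/p \quad \text{for all } b \in Y.$$
Take independent copies $g_1, g_2$ of $g$ and put $s = g_1^*r^kg_2$, with $r$ as in \eqref{null}. We choose $k$ so large that $|\varphi(asc)| < 1/p$ and $|\varphi(as^*c)| < 1/p$ for all $a, c \in Y$ and each of the finitely many values of $(g_1, g_2)$. For $b \in Y$, we also have
$$\|\E(sbs^*) - \varphi(b)1\|_\varphi < 1/p \quad \text{and} \quad \|\E(s^*bs) - \varphi(b)1\|_\varphi < 1/p.$$
Indeed, by independence, each of these two differences is a convex combination of $\mathcal U(Q)$-conjugates of $\E(gbg^*) - \varphi(b)1$, and \eqref{isometry} applies.

Let $h_p$ be $\frac12(s + s^*)$ or $\frac{1}{2\ri}(s - s^*)$, according to an independent fair coin. Then $|\varphi(ah_pc)| < 1/p$ for $a, c \in Y$, which gives the first limit. In the mean of $h_pbh_p$, the terms $sbs$ and $s^*bs^*$ cancel, leaving
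$$\E(h_pbh_p) = \tfrac14\,\E(sbs^* + s^*bs).$$
So the bounded sequence $\E(h_pbh_p)$ converges to $\frac12\varphi(b)1$ in $\|\cdot\|_\varphi$, hence $\sigma$-weakly. Applying the normal functional $\varphi(a \,\cdot\, c)$ gives the second limit.
\end{proof}

For a reduced word $w$ over a subset of $M$, a unitary $u \in Q$ and a self-adjoint $h \in Q$, put
$$f_w(u) = |\varphi(w(u))|^2 \quad \text{and} \quad \partial_h^2 f_w(u) = \frac{{\rm d}^2}{{\rm d}t^2}\Big|_{t = 0} f_w(e^{\ri th}u).$$
We use the notation $\partial_h^2$ for linear combinations of the $f_w$ as well. Lemma \ref{second-derivative} is the main computation of the paper.

\begin{lem}\label{second-derivative}
Let $X \subset \Ball(M) \cap (M \ominus \C1)$ be finite, let $n \geq 1$ and let $W$ be the finite set of reduced words over $X$ of length at most $n$. Let $u \in \mathcal U(Q)$ and let $(h_p)_p$ be given by Lemma \ref{directions} for $Y = \{1\} \cup \{w(u) : w \in W\}$. Then for all $w \in W$,
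$$\lim_{p \to \infty} \E\,\partial_{h_p}^2 f_w(u) \leq -\frac12 f_w(u) + \frac{n^4}{2}\sum_{w' \in W,\ |w'| < |w|} f_{w'}(u).$$
\end{lem}

\begin{proof}
Write $\mu^2$, with $\mu \geq 0$, for the sum over $w'$. Let $m \leq n$ be the number of letters of $w$ equal to $U$ or $U^*$. If $m = 0$, then $w$ is a single letter from $X$, so $f_w$ vanishes identically and there is nothing to prove. Assume that $m \geq 1$.

Place a mark with sign $+1$ immediately to the left of each $U$ in $w$, and a mark with sign $-1$ immediately to the right of each $U^*$. Let $\epsilon_1, \dots, \epsilon_m$ be the signs, read from left to right. Replacing $u$ by $e^{\ri th}u$ in $w(u)$ amounts to inserting $e^{\ri\epsilon_jth}$ at the $j$th mark, for every $j$. Let $a_j$ and $c_j$ be the parts of the product $w(u)$ to the left and to the right of the $j$th mark. For $j < k$, let $b_{jk}$ be the part between the $j$th and the $k$th mark. An empty product is $1$. All these elements lie in $Y \subset \Ball(M)$, and $a_jc_j = w(u)$.

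We claim that
\begin{equation}\label{shorter}
|\varphi(b_{jk})| \leq \mu \quad \text{for all } j < k.
\end{equation}
Since $U^*U$ does not occur in $w$, any two marks are separated by at least one letter. So $b_{jk} = w'(u)$ for a nonempty block $w'$ of $w$, and \eqref{shorter} is clear if $|w'| < |w|$. Otherwise, both ends of $w$ are marked, that is, $w = Uw''U^*$. The block $w''$ is nonempty because $UU^*$ is not reduced, and $\varphi(b_{jk}) = \varphi(w''(u))$ because $u \in M^\varphi$. This proves \eqref{shorter}.

By the Leibniz rule, the function $z_p(t) = \varphi(w(e^{\ri th_p}u))$ satisfies
\begin{align*}
z_p'(0) &= \ri\sum_j \epsilon_j\,\varphi(a_jh_pc_j), \\
z_p''(0) &= -\sum_j \varphi(a_jh_p^2c_j) - 2\sum_{j < k}\epsilon_j\epsilon_k\,\varphi(a_jh_pb_{jk}h_pc_k).
\end{align*}
Put $z = z_p(0) = \varphi(w(u))$. Lemma \ref{directions} gives $\lim_p \E\,|z_p'(0)|^2 = 0$ and
\begin{equation}\label{generator}
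\lim_{p \to \infty} \E\,z_p''(0) = -\frac m2\,z - \sum_{j < k}\epsilon_j\epsilon_k\,\varphi(b_{jk})\,\varphi(a_jc_k).
\end{equation}
By \eqref{shorter}, the last sum has modulus at most $\frac12n^2\mu$. Since
$$\partial_{h_p}^2f_w(u) = 2|z_p'(0)|^2 + 2\operatorname{Re}\left(\overline z\,z_p''(0)\right)$$
and $m \geq 1$, we conclude that
\[
\lim_{p \to \infty} \E\,\partial_{h_p}^2f_w(u) \leq -|z|^2 + n^2\mu|z| \leq -\frac12|z|^2 + \frac{n^4}{2}\mu^2. \qedhere
\]
\end{proof}

In Lemma \ref{approximate}, we add up these inequalities with suitable weights and obtain approximately free unitaries in $Q$ itself. This takes the place of the patching arguments in \cite[Section 3]{HI14}.

\begin{lem}\label{approximate}
Let $X \subset M \ominus \C1$ be finite, $n \geq 1$ and $\varepsilon > 0$. There is $u \in \mathcal U(Q)$ such that $|\varphi(w(u))| < \varepsilon$ for every reduced word $w$ over $X$ of length at most $n$.
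\end{lem}

\begin{proof}
After rescaling $X$ and $\varepsilon$, we may assume that $X \subset \Ball(M)$. List the words in question as $w_1, \dots, w_N$, in order of nondecreasing length. Put $\lambda = (2n^4 + 1)^{-1}$, so that $\sum_{k > j}\lambda^k = \lambda^j/(2n^4)$ for all $j \geq 0$, and define
$$F = \sum_{k = 1}^N\lambda^kf_{w_k} \quad \text{and} \quad \alpha = \inf_{u \in \mathcal U(Q)}F(u) \geq 0.$$
It suffices to show that $\alpha = 0$.

Fix $u \in \mathcal U(Q)$ and take $(h_p)_p$ as in Lemma \ref{second-derivative}. Then
\begin{equation}\label{decay}
\lim_{p \to \infty} \E\,\partial_{h_p}^2F(u) \leq -\frac12F(u) + \frac{n^4}{2}\sum_{1 \leq j < k \leq N}\lambda^kf_{w_j}(u) \leq -\frac14F(u).
\end{equation}

Let $h \in \Ball(Q)$ be self-adjoint. By the Leibniz rule, the $d$th derivative of $t \mapsto \varphi(w_k(e^{\ri th}u))$ is a sum of at most $n^d$ terms of modulus at most $1$. So the third derivative of $t \mapsto f_{w_k}(e^{\ri th}u)$ is bounded by $8n^3$ on $\R$. The same bound holds for $F$, since $\sum_k\lambda^k \leq 1$. For $t > 0$, Taylor's formula therefore gives
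$$2\alpha \leq F(e^{\ri th}u) + F(e^{-\ri th}u) \leq 2F(u) + t^2\,\partial_h^2F(u) + 3n^3t^3.$$
Substitute $h = h_p$, take the mean and let $p \to \infty$. By \eqref{decay},
$$2\alpha \leq 2F(u) - \tfrac14t^2F(u) + 3n^3t^3.$$
This holds for all $u \in \mathcal U(Q)$ and all $t > 0$. Letting $F(u) \to \alpha$ gives $\alpha \leq 12n^3t$, and letting $t \to 0$ gives $\alpha = 0$.
\end{proof}

\begin{rem}
Right multiplication by an element of $M$ need not be bounded for $\|\cdot\|_\varphi$, which is why analytic elements appear in \cite{HI14}. The issue does not arise above. The norm $\|\cdot\|_\varphi$ is used only while $u$ is fixed, in order to pass to the limit in finitely many normal functionals. The estimates that have to be uniform in $u$ come from bounds on operator norms.
\end{rem}

\section{Proofs of the main results}\label{proofs}

\subsection*{Proof of Theorem \ref{thmA}}

A von Neumann algebra with separable predual is countably generated. Hence $P = P_1 \vee P_2$ contains a $\sigma$-weakly dense unital $\ast$-subalgebra of at most countable dimension. Applying the map $x \mapsto x - \varphi^\omega(x)1$ to a sequence that spans this subalgebra, we get a set $X = \{x^\ell : \ell \in \N\}$ whose linear span is $\sigma$-weakly dense in $P \ominus \C1$. Write $x^\ell = (x_n^\ell)^\omega$. Since $\lim_{n \to \omega}\varphi(x_n^\ell) = 0$, we may subtract $\varphi(x_n^\ell)1$ from $x_n^\ell$ and assume that $\varphi(x_n^\ell) = 0$ for all $\ell$ and $n$.

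For each $n$, Lemma \ref{approximate} gives $v_n \in \mathcal U(Q)$ such that $|\varphi(w(v_n))| < 1/n$ for all reduced words $w$ over $\{x_n^1, \dots, x_n^n\}$ of length at most $n$. Put $v = (v_n)^\omega \in \mathcal U(Q^\omega)$. Let $w$ be a reduced word over $X$, and let $w_n$ be obtained from $w$ by replacing each letter $x^\ell$ by $x_n^\ell$. Then $|\varphi(w_n(v_n))| < 1/n$ for all large $n$, so $\varphi^\omega(w(v)) = \lim_{n \to \omega}\varphi(w_n(v_n)) = 0$. The value of $\varphi^\omega$ on a product is linear and $\sigma$-weakly continuous in each factor separately. Replacing the letters from $X$ one at a time, we obtain
\begin{equation}\label{free}
\varphi^\omega(w(v)) = 0 \quad \text{for every reduced word } w \text{ over } P \ominus \C1.
\end{equation}

Since $v$ lies in the centralizer of $\varphi^\omega$, we have $vP_2v^* \ominus \C1 = v(P_2 \ominus \C1)v^*$. So every nonempty product whose factors lie alternately in $P_1 \ominus \C1$ and $vP_2v^* \ominus \C1$ has the form $w(v)$ with $w$ as in \eqref{free}. Therefore $P_1$ and $vP_2v^*$ are $\ast$-free. \qed

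\subsection*{Proof of Theorem \ref{thmB}}

In the proof of \eqref{free}, we only used that $P$ is countably generated, and the choice of $v_n$ involved only the $n$th coordinate. Applying Lemma \ref{approximate} to $(M_n, \varphi_n, Q_n)$ in that coordinate, we thus get $v_n \in \mathcal U(Q_n)$ such that $v = (v_n)^\omega$ satisfies \eqref{free}. The words with no letter from $P \ominus \C1$ show that $v$ is a Haar unitary. The other words show that $\varphi^\omega$ vanishes on all alternating products of elements of $P \ominus \C1$ and powers $v^k$ with $k \neq 0$. These powers span a $\sigma$-weakly dense subspace of $\{v\}'' \ominus \C1$. By separate continuity again, $P$ and $\{v\}''$ are $\ast$-free. \qed

\end{document}
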